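\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bD}{\mathbb D}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\bG}{\mathbf G}
\DeclareMathOperator{\Isom}{Isom}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fourier quasicrystals in symmetric spaces]{Fourier quasicrystals in the hyperbolic plane\\ and other symmetric spaces}
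\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct an explicit non-periodic Delone set in the hyperbolic plane whose Dirac comb is a sum of bounded Laplace eigenfunctions with a locally finite set of eigenvalues. This is a hyperbolic counterpart of the Fourier quasicrystals of Kurasov and Sarnak. More generally, we show that every Riemannian symmetric space of non-compact type contains such a set, which has no symmetries and cannot be covered by finitely many orbits of discrete groups or by finitely many model sets. We also obtain Poisson formulas with locally finite spectrum for non-periodic Delone sets in semisimple Lie groups.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The subject of this article}
Poisson's formula expands the Dirac comb of a lattice in $\R^n$ into plane waves whose frequencies form a locally finite set. A point set admitting such an expansion, with coefficients of polynomial growth, is called a \emph{Fourier quasicrystal}. Whether such sets are necessarily assembled from lattices is a problem which goes back to Lagarias \cite{Lagarias} and Meyer \cite{Meyer}. Lev and Olevskii \cite{LO} proved that this is so if both the set and its spectrum are uniformly discrete. Without the assumption on the spectrum it is false: Kurasov and Sarnak \cite{KS} found non-periodic Delone Fourier quasicrystals in $\R$. The examples on the line have since been classified \cite{OU,ACV}, and examples in $\R^n$ were constructed in \cite{AKKV,LT}.

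Here we solve the same problem in symmetric spaces of non-compact type. In these spaces the role of Poisson's formula is played by Selberg's pre-trace formula \cite{Selberg}, which expands the Dirac comb of an orbit of a cocompact lattice into bounded eigenfunctions with locally finite spectrum. On the non-periodic side, Bj\"orklund, Hartnick and Pogorzelski \cite{BHP1,BHP2,BHP3} have shown that uniform regular model sets have pure point spherical diffraction. Their theorem provides a countable spectrum, but not a locally finite one. We have not seen the problem posed in print for symmetric spaces. To our knowledge, the only Fourier quasicrystals previously known in any of these spaces were finite unions of lattice orbits.

We will show that non-periodic ones always exist. The construction is easiest to see in the hyperbolic plane, where it can be written down in one line, so we begin there.

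\subsection{A point set in the hyperbolic plane}
Let $\bD\subset\C$ be the unit disc with its metric $d$ of curvature $-1$. With every integer solution of
\begin{equation}\label{Quadric}
a_0^2+7a_1^2-21a_2^2-21a_3^2=1
\end{equation}
we associate the numbers $u:=a_0+a_1\sqrt7\,i$ and $v:=\sqrt{21}\,(a_2+a_3i)$. Then $|u|^2-|v|^2=1$, and for $w\in\bD$ we define
\begin{equation}\label{ExplicitSet}
\Lambda_w:=\left\{\frac{uw+v}{\bar vw+\bar u}\ \middle|\ (a_0,a_1,a_2,a_3)\in\Z^4\text{ solves \eqref{Quadric}}\right\}\subset\bD.
\end{equation}
If the numbers $7$ and $21$ are replaced by $1$ and $3$, then the M\"obius maps in \eqref{ExplicitSet} form an arithmetic Fuchsian group. As they stand, they do not form a group.

\begin{proposition}[Delone property]\label{IntroDelone}
Every $\Lambda_w$ is a Delone set. Its points are at mutual distance at least $2\arcosh6$.
\end{proposition}

\subsection{A summation formula without periods}
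We write $\Delta$ for the non-negative Laplace operator.

\begin{theorem}[Summation formula]\label{IntroSum}
There is a sequence $0=\alpha_0<\alpha_1<\dots\to\infty$ with the following property. For every $w\in\bD$ there are bounded functions $\psi_j$ on $\bD$ with $\Delta\psi_j=\alpha_j\psi_j$ such that
\[
\sum_{\lambda\in\Lambda_w}f(\lambda)=\sum_{j=0}^\infty\int_{\bD}f(z)\psi_j(z)\,dz\qquad(f\in C_c^\infty(\bD))
\]
and $\sum_{\alpha_j\leq T^2}(1+\|\psi_j\|_\infty)=O(T^8)$.
\end{theorem}

This formula cannot be obtained by adding up pre-trace formulas. To make this precise we call a set \emph{distance-finite} if, for every $t$, only finitely many numbers below $t$ occur as distances between its points. Orbits of discrete groups of isometries are distance-finite. So are sets $Po$, where $o$ is a point and $P$ is a set of isometries with $P^{-1}P$ locally finite. The latter class contains the model sets of \cite{BHP1,BHP2}.

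\begin{theorem}[Absence of periods]\label{IntroAper}
For every $w\in\bD$, no relatively dense subset of $\Lambda_w$ is covered by finitely many distance-finite sets. For almost every $w\in\bD$, the only isometry preserving $\Lambda_w$ is the identity.
\end{theorem}

The sets $\Lambda_w$ all have the same hull. It is minimal and carries an invariant probability measure whose spherical diffraction is supported on the sequence $(\alpha_j)$ (Corollary \ref{Diffraction}).

\subsection{The general case}
Let $X$ be a Riemannian symmetric space of non-compact type, and let $G$ be the identity component of $\Isom(X)$. We denote by $\cD(X)$ the commutative algebra of $G$-invariant differential operators on $X$. A joint eigenfunction of $\cD(X)$ determines a character $\chi$ of this algebra. In rank one, $\chi$ is just the Laplace eigenvalue.

\begin{definition}\label{DefFQ}
A locally finite set $\Lambda\subset X$ is a \emph{Fourier quasicrystal} if there are a set $S$ of characters of $\cD(X)$ with $\chi(\Delta)\geq0$, and bounded joint eigenfunctions $(\psi_\chi)_{\chi\in S}$ with these characters, such that the following hold.
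\begin{enumerate}[(F1)]
\item There are $C,N>0$ with $\sum_{\chi(\Delta)\leq T^2}(1+\|\psi_\chi\|_\infty)\leq CT^N$ for all $T\geq1$.
\item For all $f\in C_c^\infty(X)$ we have $\sum_{\lambda\in\Lambda}f(\lambda)=\sum_{\chi\in S}\int_Xf\psi_\chi$.
\end{enumerate}
\end{definition}

For $\R^n$ with its translation group, bounded joint eigenfunctions are multiples of plane waves. In that case Definition \ref{DefFQ} is the usual one, with the additional requirement that the spectrum grows polynomially.

\begin{theorem}[Main theorem]\label{Main}
Every symmetric space $X$ of non-compact type contains a Delone set $\Lambda$ with the following properties.
\begin{enumerate}[(i)]
\item $\Lambda$ is a Fourier quasicrystal.
\item No relatively dense subset of $\Lambda$ is covered by finitely many distance-finite sets.
\item The symmetry group of $\Lambda$ in $\Isom(X)$ is trivial.
\end{enumerate}
\end{theorem}

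There is also a version on the group, in which the unitary dual $\widehat G$ takes the place of the dual group in Poisson's formula.

\begin{theorem}[Poisson formula on the group]\label{MainGroup}
There is a Delone set $\Xi\subset G$ which is not covered by finitely many cosets of discrete subgroups, and which satisfies
\[
\sum_{x\in\Xi}f(x)=\sum_{\pi\in\Sigma}\theta_\pi(f)\qquad(f\in C_c^\infty(G)).
\]
Here $\Sigma\subset\widehat G$ meets every compact set in a finite set, and $\theta_\pi$ is a distribution such that $\theta_\pi(f)$ depends only on the operator $\pi(f)$.
\end{theorem}

The idea is as follows. A model set is obtained from an irreducible lattice $\Gamma<G\times G$ by cutting with a window in the second factor. We cut instead with a $\Gamma$-invariant family of graphs of isometries in $X\times X$. Isometries commute with $\Delta$, so the volume measure on these graphs solves the equation $\Delta_1m=\Delta_2m$. Hence the frequency in the second factor equals the frequency in the first, and only finitely many eigenfunctions on $\Gamma\backslash(X\times X)$ contribute below any given frequency.

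Several ingredients are borrowed. Kurasov and Sarnak also obtain their sets by intersecting a dense leaf with a closed submanifold of a compact quotient, in their case a torus. They confine the spectrum by means of stable polynomials. For the hyperbolic plane our submanifolds are compact versions of the curves of Hirzebruch and Zagier \cite{HZ}. It is well known in the theory of automorphic forms that periods over such curves single out base change forms \cite{HLR}, and the equality of the two frequencies is the elementary archimedean part of this fact. Expansions into periods were used to count integer points on symmetric varieties in \cite{DRS}. What is new here is that the slices of these cycles are Delone Fourier quasicrystals, and that they are aperiodic in the strong sense above. We make no attempt at a classification. In particular, we do not know whether a distance-finite Delone Fourier quasicrystal must be periodic.

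\subsection{Plan of the article}
Section \ref{SecTwisted} introduces twisted lattices, shows that their orbits are Delone sets, and constructs arithmetic examples, including \eqref{ExplicitSet}. Section \ref{SecSum} proves the summation formula (Theorem \ref{SumThm}), and Section \ref{SecAper} proves aperiodicity (Corollary \ref{NoCover} and Proposition \ref{NoSym}). Applied to the examples of Proposition \ref{Existence}, these results give Theorem \ref{Main}. Applied to the example of Proposition \ref{Explicit}, they give Theorems \ref{IntroSum} and \ref{IntroAper}. Theorem \ref{MainGroup} is proved in Section \ref{SecGroup}. The appendix contains a rigidity lemma for isometries.

\subsection{Conventions}
We keep $X$ and $G$ as above. Thus $G$ is connected and semisimple, has trivial centre and has no compact factors. We set $n:=\dim X$, fix a point $o\in X$ and denote its stabilizer by $K$.

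\begin{remark}[Notation for point sets]
The closed ball of radius $t$ around $z$ is $B_t(z)$, and the closed $t$-neighbourhood of a set $A$ is $N_t(A)$. A set $\Lambda\subset X$ is \emph{$(r,R)$-Delone} if its points are at mutual distance at least $r>0$ and $N_R(\Lambda)=X$. A set $\Xi\subset G$ is \emph{Delone} if $e$ is isolated in $\Xi^{-1}\Xi$ and $G=\Xi C$ for a compact set $C$. Elements of $G\times G$ are written $\gamma=(\gamma_1,\gamma_2)$.
\end{remark}

\begin{remark}[Facts about isometries]\label{Facts}
Let $h\neq e$ be an isometry of $X$. We use the following standard facts.
\begin{enumerate}[(a)]
\item The function $z\mapsto d(z,hz)^2$ is real analytic and unbounded. Indeed, a bounded displacement function is constant by convexity, and $X$ has no Euclidean de Rham factor; see \cite[Ch.~II.6]{BrH}.
\item The fixed point set of $h$ is empty or a proper, closed, convex, totally geodesic submanifold. In particular it is a null set.
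\end{enumerate}
\end{remark}

\section{Twisted lattices and their orbits}\label{SecTwisted}

\subsection{The Delone property}
\begin{definition}[Twisted lattices]
A non-empty locally finite set $\Xi\subset G$ is a \emph{twisted lattice} if there is a cocompact lattice $\Gamma<G\times G$, both of whose projections to $G$ are dense, such that
\[
\gamma_1\Xi\gamma_2^{-1}=\Xi\qquad(\gamma\in\Gamma).
\]
It is \emph{free} if $x^{-1}y$ has no fixed point in $X$ whenever $x,y\in\Xi$ are distinct. Its \emph{orbits} are the sets $\Lambda_w:=\{xw\mid x\in\Xi\}$ for $w\in X$.
\end{definition}

\begin{convention}
Except in Subsection \ref{SubsecArith}, $\Xi$ is a free twisted lattice and $\Gamma$ is as in the definition. By Selberg's lemma we may pass to a subgroup of finite index and assume that $\Gamma$ is torsion-free. The projections remain dense because $G$ is connected.
\end{convention}

The map $x\mapsto xw$ is a bijection from $\Xi$ onto $\Lambda_w$, and we have
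\begin{equation}\label{Equivariance}
\gamma_1\Lambda_w=\Lambda_{\gamma_2w}\qquad\text{and}\qquad\Lambda_{w'}\subset N_{d(w,w')}(\Lambda_w)
\end{equation}
for all $\gamma\in\Gamma$ and $w,w'\in X$. Since $G$ acts properly, for compact sets $C,C'\subset X$ only finitely many $x\in\Xi$ satisfy $xC\cap C'\neq\emptyset$.

\begin{proposition}[Orbits are Delone sets]\label{Delone}
There are $r,R>0$ such that every $\Lambda_w$ is $(r,R)$-Delone. Moreover, $\Xi$ is a Delone set in $G$.
\end{proposition}
\begin{proof}
Choose a compact set $C\subset X$ with $\Gamma(C\times C)=X\times X$, and fix $x_0\in\Xi$. Given $(z,w)$, choose $\gamma$ with $(\gamma_1z,\gamma_2w)\in C\times C$. By \eqref{Equivariance},
\[
d(z,\Lambda_w)=d(\gamma_1z,\Lambda_{\gamma_2w})\leq\max_{z',w'\in C}d(z',x_0w')=:R.
\]

Now let $x\neq y$ in $\Xi$ satisfy $d(xw,yw)\leq1$, and choose $\gamma$ with $(\gamma_1xw,\gamma_2w)\in C\times C$. Put $x':=\gamma_1x\gamma_2^{-1}$, $y':=\gamma_1y\gamma_2^{-1}$ and $w':=\gamma_2w$. Then $d(x'w',y'w')=d(xw,yw)$, and $x',y'$ are distinct elements of the finite set of all $\xi\in\Xi$ with $\xi C\cap N_1(C)\neq\emptyset$. By freeness, each of the finitely many continuous functions $w'\mapsto d(x'w',y'w')$ has a positive minimum on $C$. This yields $r$. The assertion about $\Xi$ follows by taking $w=o$.
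\end{proof}

\subsection{The hull and almost periods}\label{SubsecHull}
Let $Y:=\Gamma\backslash(G\times G)$, with $G$ acting through the first factor. By \eqref{Equivariance} there is a well-defined map
\begin{equation}\label{Param}
\Gamma(g_1,g_2)\mapsto g_1^{-1}\Lambda_{g_2o}
\end{equation}
from $Y$ to the Delone sets in $X$. It is equivariant, and it is continuous for the weak-$*$ topology on Dirac combs. Since the second projection of $\Gamma$ is dense, every $G$-orbit in $Y$ is dense. The image $\Omega$ of \eqref{Param} is therefore a minimal compact $G$-space, and it is the hull (that is, the orbit closure) of each $\Lambda_w$. We denote by $\nu$ the image on $\Omega$ of the Haar probability measure on $Y$.

Like Euclidean Fourier quasicrystals, our sets are almost periodic in a uniform sense. Their almost periods contain model sets in the sense of \cite{BH,BHP1}.

\begin{proposition}[Almost periods]
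Let $w\in X$ and $\epsilon>0$, and put
\[
A:=\{\gamma_1\mid\gamma\in\Gamma,\ d(\gamma_2w,w)<\epsilon\}.
\]
Then $G=AC$ for a compact set $C$. For every $g\in A$ there is a bijection $\Lambda_w\to g\Lambda_w$ which moves all points by less than $\epsilon$.
\end{proposition}
\begin{proof}
For $g=\gamma_1$ the bijection is $xw\mapsto x\gamma_2w$. The set $U:=\{g\in G\mid d(gw,w)<\epsilon\}$ is open and symmetric. By density of the second projection, the images of the sets $B\times U$, with $B$ open and relatively compact, cover $Y$. By compactness one such $B$ suffices. Writing $(g,e)=\gamma(b,u)$ with $b\in B$ and $u\in U$, we obtain $\gamma_2=u^{-1}\in U$ and $g=\gamma_1b\in AB$.
\end{proof}

\subsection{Arithmetic examples}\label{SubsecArith}
We use two standard results. The first is the theorem of Borel and Harish-Chandra \cite{BHC}: if $\bG$ is a semisimple group over a number field $F$, then $\bG(\cO_F)$ is a lattice in $\prod_{v\mid\infty}\bG(F_v)$, and it is cocompact if one of the factors is compact. The second concerns simple $G$: a lattice in $G\times G$ which meets both factors trivially has dense projections \cite[Cor.~5.21]{Raghunathan}.

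\begin{proposition}[Existence of free twisted lattices]\label{Existence}
For every $X$, the group $G$ contains a free twisted lattice.
\end{proposition}
\begin{proof}
A product of free twisted lattices in the simple factors of $G$ is a free twisted lattice in $G$, so we may assume that $G$ is simple. If $G$ is a complex Lie group, let $k:=\Q(\sqrt[3]2)$ and let $v_0$ be its complex place. Otherwise let $k:=\Q(\sqrt2)$ and let $v_0$ be one of its real places. In both cases $k$ has exactly one further infinite place $v_1$, which is real.

By Borel and Harder \cite{BoHa}, the local forms of an absolutely simple adjoint group can be prescribed at finitely many places. Hence there is such a $k$-group $\bG\subset\mathrm{GL}_N$ with $\bG(k_{v_0})^\circ\cong G$ and $\bG(k_{v_1})$ compact.

Let $F:=k(\sqrt5)$ and let $\sigma$ be the non-trivial automorphism of $F$ over $k$. Both $v_0$ and $v_1$ split in $F$. We regard $F$ as a subfield of $k_{v_0}$, so that the two places above $v_0$ are given by the inclusion and by $\sigma$. Put
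\[
\Gamma_0:=\{\gamma\in\bG(\cO_F)\mid\gamma\equiv1\bmod3,\ \gamma\in G,\ \sigma(\gamma)\in G\}.
\]
This group has finite index in $\bG(\cO_F)$ and is stable under $\sigma$. It is torsion-free by Minkowski's lemma. Thus $\Gamma:=\{(\gamma,\sigma(\gamma))\mid\gamma\in\Gamma_0\}$ is a torsion-free cocompact lattice in $G\times G$. Its projections are injective, hence dense. Define
\[
\Xi:=\{x\in\Gamma_0\mid\sigma(x)=x^{-1}\}.
\]
This set contains $e$ and is invariant under $x\mapsto\gamma x\sigma(\gamma)^{-1}$ for $\gamma\in\Gamma_0$. It is locally finite because $(x,x^{-1})\in\Gamma$ for all $x\in\Xi$.

Finally, suppose that $x,y\in\Xi$ and that $h:=x^{-1}y$ fixes a point of $X$. Then so does $\sigma(h)=xy^{-1}=xh^{-1}x^{-1}$. Hence $(h,\sigma(h))\in\Gamma$ fixes a point of $X\times X$ and has finite order. It follows that $h=e$.
\end{proof}

The next result, together with Proposition \ref{Delone}, proves Proposition \ref{IntroDelone}.

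\begin{proposition}[The explicit example]\label{Explicit}
The M\"obius maps in \eqref{ExplicitSet} form a free twisted lattice $\Xi$ in $\mathrm{PSU}(1,1)$. For distinct $x,y\in\Xi$ the isometry $x^{-1}y$ is hyperbolic, with translation length at least $2\arcosh6$.
\end{proposition}
\begin{proof}
Write $g(u,v):=\left(\begin{smallmatrix}u&v\\\bar v&\bar u\end{smallmatrix}\right)$ and put
\[
\cO:=\{g(s,\sqrt3\,t)\mid s,t\in\Z[\sqrt7,i]\}.
\]
This is an order in the quaternion algebra $(-1,3)$ over $F:=\Q(\sqrt7)$, which is split at both real places. Its norm form is $|s|^2-3|t|^2$. Since $7\equiv1\bmod3$, the field $F$ embeds into $\Q_3$, where a non-zero sum of two squares has even valuation and a sum of two squares vanishes only trivially. So the norm form is anisotropic, and the algebra is a division algebra.

Let $\sigma$ change the sign of $\sqrt7$ and fix $i$ and $\sqrt3$. By \cite[Ch.~IV, Thm.~1.1]{Vigneras}, the map $\gamma\mapsto(\gamma,\sigma(\gamma))$ embeds the norm one group $\cO^1$ as a cocompact lattice in $\mathrm{SU}(1,1)\times\mathrm{SU}(1,1)$. Its image $\Gamma$ modulo the centre has injective, hence dense, projections.

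For $x=g(u,v)\in\cO^1$ we have $x^{-1}=g(\bar u,-v)$. Thus $\sigma(x)=x^{-1}$ holds precisely when $u=a_0+a_1\sqrt7\,i$ and $v=\sqrt{21}(a_2+a_3i)$ for an integer solution of \eqref{Quadric}. As in the previous proof, these elements form a twisted lattice modulo $\pm1$.

If $x$ and $y$ correspond to solutions $a$ and $b$, then
\[
\tfrac12\tr(x^{-1}y)=a_0b_0+7a_1b_1-21a_2b_2-21a_3b_3=:B.
\]
By \eqref{Quadric} we have $a_0,b_0\equiv\pm1\bmod7$, and hence $B\equiv\pm1\bmod7$. If $B=\pm1$, then $\det(x\mp y)=0$, and so $x=\pm y$ because the algebra is a division algebra. Otherwise $|B|\geq6$, and $x^{-1}y$ is hyperbolic with translation length $2\arcosh|B|$.
\end{proof}

\section{The summation formula}\label{SecSum}

\subsection{A wave equation for the graphs of isometries}
We denote by $\Delta_1$ and $\Delta_2$ the Laplace operators of the two factors of $X\times X$. Define a Radon measure $m$ on $X\times X$ by
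\begin{equation}\label{Defm}
m(F):=\sum_{x\in\Xi}\int_XF(xw,w)\,dw\qquad(F\in C_c(X\times X)).
\end{equation}
Only finitely many terms are non-zero. The substitutions $w\mapsto\gamma_2^{-1}w$ and $x\mapsto\gamma_1^{-1}x\gamma_2$ show that $m$ is $\Gamma$-invariant. It therefore descends to a finite measure $\bar m$ on the closed $2n$-manifold $M:=\Gamma\backslash(X\times X)$. This measure is characterized by
\[
\bar m(F^\Gamma)=m(F),\qquad\text{where }F^\Gamma:=\sum_{\gamma\in\Gamma}F\circ\gamma.
\]

\begin{lemma}[Wave equation]\label{Wave}
For all $\Phi\in C^\infty(M)$ we have $\bar m(\Delta_1\Phi)=\bar m(\Delta_2\Phi)$.
\end{lemma}
\begin{proof}
By a partition of unity, $\Phi=F^\Gamma$ for some $F\in C_c^\infty(X\times X)$. So it suffices to show that $m(\Delta_1F)=m(\Delta_2F)$. Linear combinations of functions $f\otimes h$ with $f,h\in C_c^\infty(X)$ are dense in $C_c^\infty(X\times X)$, and we may assume that $F=f\otimes h$. For each $x\in\Xi$,
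\[
\int_X(\Delta f)(xw)h(w)\,dw=\int_X\Delta(f\circ x)(w)h(w)\,dw=\int_Xf(xw)(\Delta h)(w)\,dw.
\]
Now sum over $x$.
\end{proof}

\subsection{Expansion into eigenfunctions}
The algebra $\cD(X)\otimes\cD(X)$ acts on $C^\infty(M)$. It is commutative, is closed under adjoints, and contains the Laplace operator $\Delta_1+\Delta_2$ of $M$. Hence $L^2(M)$ has an orthonormal basis $(\Phi_j)$ of smooth joint eigenfunctions, which we regard as $\Gamma$-invariant functions on $X\times X$. Let $\chi_j$ be the character by which $\cD(X)$ acts on $\Phi_j$ in the first variable, and write
\[
\Delta_1\Phi_j=\alpha_j\Phi_j,\qquad\Delta_2\Phi_j=\beta_j\Phi_j,\qquad c_j:=\bar m(\overline{\Phi_j}),\qquad J:=\{j\mid c_j\neq0\}.
\]
Here $\alpha_j=\chi_j(\Delta)\geq0$ and $\beta_j\geq0$.

\begin{lemma}[Local finiteness of the spectrum]\label{Growth}
There is $C>0$ such that
\[
\sum_{j\in J,\ \alpha_j\leq T^2}\bigl(1+|c_j|\,\|\Phi_j\|_\infty\bigr)\leq CT^{4n}\qquad(T\geq1).
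\]
\end{lemma}
\begin{proof}
Lemma \ref{Wave} gives $\alpha_jc_j=\beta_jc_j$. Thus $\alpha_j=\beta_j$ for $j\in J$, and every index in the sum satisfies $\alpha_j+\beta_j\leq2T^2$.

On the diagonal, the heat kernel of $M$ at time $t\leq1$ is $O(t^{-n})$. Taking $t=T^{-2}$ we obtain
\[
\sum_{\alpha_j+\beta_j\leq2T^2}|\Phi_j(p)|^2=O(T^{2n}),\qquad\text{uniformly in }p\in M.
\]
Integration over $M$ shows that there are $O(T^{2n})$ such indices. Each of them satisfies $\|\Phi_j\|_\infty=O(T^n)$ and $|c_j|\leq\bar m(M)\|\Phi_j\|_\infty=O(T^n)$.
\end{proof}

\begin{theorem}[Orbits are Fourier quasicrystals]\label{SumThm}
For all $w\in X$ and $f\in C_c^\infty(X)$,
\begin{equation}\label{Expansion}
\sum_{\lambda\in\Lambda_w}f(\lambda)=\sum_{j\in J}c_j\int_Xf(z)\Phi_j(z,w)\,dz,
\end{equation}
and the series converges absolutely and uniformly in $w$. Consequently $\Lambda_w$ is a Fourier quasicrystal, with $S=\{\chi_j\mid j\in J\}$, $N=4n$ and
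\[
\psi_\chi=\sum_{j\in J,\ \chi_j=\chi}c_j\Phi_j(\cdot,w).
\]
\end{theorem}
\begin{proof}
Integration by parts gives, for every $\ell\geq0$,
\[
\left|\int_Xf(z)\Phi_j(z,w)\,dz\right|\leq(1+\alpha_j)^{-\ell}\,\|(1+\Delta)^\ell f\|_1\,\|\Phi_j\|_\infty.
\]
Take $\ell>2n$ and apply Lemma \ref{Growth} to dyadic ranges of $\alpha_j$. This proves absolute and uniform convergence, so the right-hand side of \eqref{Expansion} is continuous in $w$. The left-hand side equals $\sum_{x\in\Xi}f(xw)$, which is also continuous in $w$.

Let $h\in C_c^\infty(X)$ and $F:=f\otimes h$. The smooth function $F^\Gamma$ has a uniformly convergent expansion in the orthonormal basis $(\overline{\Phi_j})$. Its coefficients are $\int_MF^\Gamma\Phi_j=\int_{X\times X}F\Phi_j$. Integrating this expansion against $\bar m$ we find
\[
\int_Xh(w)\sum_{x\in\Xi}f(xw)\,dw=m(F)=\sum_{j\in J}c_j\int_Xh(w)\int_Xf(z)\Phi_j(z,w)\,dz\,dw.
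\]
Since $h$ is arbitrary, the two continuous functions in \eqref{Expansion} coincide. This is (F2), and (F1) follows from Lemma \ref{Growth}.
\end{proof}

The set $S$ contains the character of the constant functions, because $\bar m(M)>0$. It is infinite, because a non-zero Dirac comb is not a smooth function. With Proposition \ref{Explicit} this completes the proof of Theorem \ref{IntroSum}.

\subsection{Spherical diffraction}
Let $k\in C_c^\infty(X)$ be $K$-invariant. Its spherical transform is $\widehat k(\chi):=\int_Xk\,\omega_\chi$, where $\omega_\chi$ is the spherical function with character $\chi$. By \cite{BHP2}, the auto-correlation measure $\eta$ of an invariant probability measure $\nu$ on a hull is characterized by
\[
\eta(k\ast k^*)=\int_\Omega\Bigl|\sum_{\lambda\in\Lambda}k(\lambda)\Bigr|^2d\nu(\Lambda).
\]
The spherical diffraction of \cite{BHP3} is the measure $\widehat\eta$ for which this quantity equals $\int|\widehat k|^2\,d\widehat\eta$.

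\begin{corollary}[Locally finite diffraction]\label{Diffraction}
The spherical diffraction of the measure $\nu$ from Subsection \ref{SubsecHull} is
\[
\widehat\eta=\frac1{\vol(M)}\sum_{j\in J}|c_j|^2\,\delta_{\chi_j}.
\]
In particular, it has finitely many atoms below any given Laplace eigenvalue.
\end{corollary}
\begin{proof}
A joint eigenfunction $\psi$ with character $\chi$ satisfies $\int_Xk(g^{-1}z)\psi(z)\,dz=\widehat k(\chi)\psi(go)$ by the mean value property \cite[Ch.~IV, \S2]{Helgason}. Hence \eqref{Expansion} yields
\[
\sum_{\lambda\in g_1^{-1}\Lambda_{g_2o}}k(\lambda)=\sum_{j\in J}c_j\,\widehat k(\chi_j)\,\Phi_j(g_1o,g_2o).
\]
The Haar probability measure on $Y$ projects to the normalized volume of $M$, so the claim follows from Parseval's identity.
\end{proof}

\section{Absence of periods}\label{SecAper}

\subsection{Distances}
\begin{proposition}[Every distance is missing from large balls]\label{Missing}
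Let $D\subset(0,\infty)$ be finite, let $L>0$ and let $w\in X$. Then there is a ball of radius $L$ in which no two points of $\Lambda_w$ have their distance in $D$.
\end{proposition}
\begin{proof}
For distinct $x,y\in\Xi$ the function $w'\mapsto d(xw',yw')^2$ is real analytic and non-constant by Remark \ref{Facts}(a). Its level sets are therefore null sets. As $\Xi$ is countable, there is $w_0\in X$ with $d(xw_0,yw_0)\notin D$ for all distinct $x,y\in\Xi$.

The set $E:=\{x\in\Xi\mid xw_0\in B_{L+1}(o)\}$ is finite. Thus $w_0$ has an open neighbourhood $U\subset B_1(w_0)$ such that $d(xw',yw')\notin D$ for all $w'\in U$ and all distinct $x,y\in E$. For $w'\in U$ we have $\Lambda_{w'}\cap B_L(o)\subset Ew'$, so no two points of this set have their distance in $D$.

Finally, choose $\gamma\in\Gamma$ with $\gamma_2w\in U$. Since $\gamma_1\Lambda_w=\Lambda_{\gamma_2w}$, the ball $B_L(\gamma_1^{-1}o)$ has the required property.
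\end{proof}

\begin{corollary}[No distance-finite covers]\label{NoCover}
Let $w\in X$. No relatively dense subset of $\Lambda_w$ is covered by finitely many distance-finite sets.
\end{corollary}
\begin{proof}
Suppose that $\Lambda'\subset\Lambda_w$ satisfies $N_s(\Lambda')=X$ for some $s>0$ and is covered by distance-finite sets $P_1,\dots,P_\ell$. Put $L:=(3\ell+1)s$. Let $D$ be the finite set of positive distances at most $2L$ which occur within some $P_i$.

Given a ball of radius $L$, mark $\ell+1$ points at spacing $3s$ on a geodesic starting at its centre. Within distance $s$ of each of them choose a point of $\Lambda'$. These $\ell+1$ points are distinct and lie in the ball. Two of them belong to the same $P_i$, and so their distance lies in $D$. This contradicts Proposition \ref{Missing}.
\end{proof}

\subsection{Symmetries}
\begin{lemma}[Left translations]\label{LeftTrivial}
The group $H:=\{g\in\Isom(X)\mid g\Xi=\Xi\}$ is trivial.
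\end{lemma}
\begin{proof}
For $x_0\in\Xi$ we have $H\subset\Xi x_0^{-1}$, so $H$ is a discrete subgroup of $G$. For $g\in H$ and $\gamma\in\Gamma$,
\[
\gamma_1g\gamma_1^{-1}\Xi=\gamma_1g\Xi\gamma_2^{-1}=\gamma_1\Xi\gamma_2^{-1}=\Xi.
\]
Thus $H$ is normalized by a dense subgroup of $G$, and hence by $G$. A discrete normal subgroup of a connected group is central, and $G$ has trivial centre.
\end{proof}

\begin{proposition}[Generic orbits have no symmetries]\label{NoSym}
For almost every $w\in X$, the only isometry preserving $\Lambda_w$ is the identity.
\end{proposition}
\begin{proof}
We first show that the set $\mathcal S$ of all isometries which preserve at least one $\Lambda_w$ is countable. Let $r,R$ be as in Proposition \ref{Delone}, and let $\epsilon$ and $V$ be given by Lemma \ref{Rigidity}. Suppose that
\[
g\Lambda_w=\Lambda_w,\qquad g'\Lambda_{w'}=\Lambda_{w'},\qquad d(w,w')\leq\epsilon/2,\qquad g^{-1}g'\in V.
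\]
By \eqref{Equivariance},
\[
g^{-1}g'\Lambda_{w'}=g^{-1}\Lambda_{w'}\subset N_{\epsilon/2}(g^{-1}\Lambda_w)=N_{\epsilon/2}(\Lambda_w)\subset N_\epsilon(\Lambda_{w'}),
\]
and so $g=g'$ by Lemma \ref{Rigidity}. Now cover $X\times\Isom(X)$ by countably many sets $B\times W$ such that $B$ has diameter at most $\epsilon/2$ and $W^{-1}W\subset V$. Each of them accounts for at most one element of $\mathcal S$, so $\mathcal S$ is countable.

It remains to show that for fixed $g\neq e$ the set of all $w$ with $g\Lambda_w=\Lambda_w$ is null. By Lemma \ref{LeftTrivial}, after replacing $g$ by $g^{-1}$ if necessary, there is $x\in\Xi$ with $gx\notin\Xi$. If $g\Lambda_w=\Lambda_w$, then $w$ is fixed by one of the countably many non-trivial isometries $y^{-1}gx$ with $y\in\Xi$. We conclude by Remark \ref{Facts}(b).
\end{proof}

This completes the proofs of Theorem \ref{IntroAper} and Theorem \ref{Main}.

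\section{A Poisson formula on the group}\label{SecGroup}

We prove that every free twisted lattice $\Xi$ has the properties listed in Theorem \ref{MainGroup}. It is a Delone set by Proposition \ref{Delone}. If it were covered by finitely many cosets of discrete subgroups, then $\Lambda_o=\Xi o$ would be covered by finitely many distance-finite sets, contrary to Corollary \ref{NoCover}. It remains to establish the formula.

\subsection{Decomposition of the periodization}
For $f\in C_c^\infty(G)$ define $P_f\in C^\infty(Y)$ by
\[
P_f(\Gamma(g_1,g_2)):=\sum_{x\in\Xi}f(g_1^{-1}xg_2).
\]
Let $\rho$ be the right regular representation of $G\times G$ on $L^2(Y)$, and let $\rho_1,\rho_2$ be its restrictions to the two factors. With $\check b(g):=b(g^{-1})$ we have
\begin{equation}\label{TwoSided}
P_{a\ast b}=\rho_1(a)P_b=\rho_2(\check b)P_a\qquad(a,b\in C_c^\infty(G)).
\end{equation}

We use that $C^*(G)$ is liminal, by a theorem of Harish-Chandra; see \cite[15.5.6]{Dixmier}. Thus every irreducible representation maps $C^*(G)$ onto the compact operators, and inequivalent irreducible representations have distinct maximal ideals as their kernels. Since $Y$ is compact, $\rho(F)$ is a compact operator for every $F\in C_c(G\times G)$. Hence $L^2(Y)$ is an orthogonal sum of irreducible subspaces $V_i\cong\pi_i\otimes\pi_i'$ with $\pi_i,\pi_i'\in\widehat G$. Let $T_i(f)$ be the component of $P_f$ in $V_i$, and put $I:=\{i\mid T_i\neq0\}$. The next lemma is the analogue of Lemma \ref{Wave}.

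\begin{lemma}[The two factors are dual]\label{Dual}
If $i\in I$, then $\pi_i'$ is the contragredient of $\pi_i$.
\end{lemma}
\begin{proof}
By \eqref{TwoSided}, all $f_1,a,f_2\in C_c^\infty(G)$ satisfy
\[
\bigl(\pi_i(f_1)\pi_i(a)\otimes1\bigr)T_i(f_2)=\bigl(1\otimes\pi_i'(\check f_2)\pi_i'(\check a)\bigr)T_i(f_1).
\]
The operator $\pi_i'(\check a)$ is the transpose of $\overline{\pi_i'}(a)$, where the bar denotes the contragredient. So both sides are continuous in $a$ for the $C^*$-norm, and the identity extends to $a\in C^*(G)$. In particular, the left-hand side vanishes for all $a\in\ker\overline{\pi_i'}$.

If $\pi_i\not\cong\overline{\pi_i'}$, then $\pi_i$ maps this kernel onto a non-zero closed ideal of the compact operators, hence onto all of them. As $f_1$ is arbitrary, it follows that $T_i(f_2)=0$ for all $f_2$.
\end{proof}

\subsection{Proof of Theorem \ref{MainGroup}}
Let $a\in C_c^\infty(G)$. For $i\in I$, the compact operator $\rho(a\otimes\bar a)$ has norm $\|\pi_i(a)\|^2$ on $V_i$ by Lemma \ref{Dual}. Therefore only finitely many $i\in I$ satisfy $\|\pi_i(a)\|>1$. The sets $\{\pi\mid\|\pi(a)\|>1\}$ are open \cite[3.3.2]{Dixmier}, and they cover $\widehat G$ as $a$ varies. So every compact subset of $\widehat G$ contains $\pi_i$ for only finitely many $i\in I$.

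The projections onto the spaces $V_i$ commute with $\rho$. Hence the series $P_f=\sum_iT_i(f)$ converges unconditionally in every Sobolev norm on $Y$, and in particular uniformly. Evaluating at the identity coset $y_0$, we obtain the absolutely convergent expansion
\[
\sum_{x\in\Xi}f(x)=\sum_{\pi\in\Sigma}\theta_\pi(f),\qquad\Sigma:=\{\pi_i\mid i\in I\},\qquad\theta_\pi(f):=\sum_{i\in I,\ \pi_i\cong\pi}T_i(f)(y_0).
\]
Each $\theta_\pi$ is a distribution. If $\pi_i(f)=0$, then $T_i(f\ast b)=0$ for all $b$ by \eqref{TwoSided}. Letting $b$ run through an approximate identity gives $T_i(f)=0$. Thus $\theta_\pi(f)$ depends only on $\pi(f)$.\qed

\appendix

\section{Isometries which almost preserve a Delone set}

\begin{lemma}[Rigidity]\label{Rigidity}
Given $r,R>0$, there are $\epsilon>0$ and an identity neighbourhood $V\subset\Isom(X)$ with the following property. If $\Lambda\subset X$ is $(r,R)$-Delone and $h\in V$ satisfies $h\Lambda\subset N_\epsilon(\Lambda)$, then $h=e$.
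\end{lemma}
\begin{proof}
Put $L:=3R+1$. We claim that there is $\epsilon\in(0,r/2)$ such that for all $z\in X$ and $h\in\Isom(X)$ the following holds:
\begin{quote}
$(\ast)$ If every point of $B_{2R+1}(z)$ lies within distance $R$ of a point which $h$ moves by at most $\epsilon$, then $h$ moves every point of $B_{L+1}(z)$ by less than $r/2$.
\end{quote}
By homogeneity we may take $z=o$. If the claim fails, then there are counterexamples $h_i$ with $\epsilon_i\to0$. The points $h_io$ stay bounded, so a subsequence converges to an isometry $h$. We have $h\neq e$, and every point of $B_{2R+1}(o)$ lies within distance $R$ of the fixed point set $Z$ of $h$. Choose $p\in Z\cap B_R(o)$. By Remark \ref{Facts}(b) there is a geodesic leaving $p$ orthogonally to $Z$. At time $R+1$ it lies in $B_{2R+1}(o)$, and by non-positive curvature it is at distance $R+1$ from $Z$. This contradiction proves the claim.

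Call $z$ \emph{good} for $h$ if $h$ moves every point of $B_L(z)$ by less than $r/2$. Let $V$ be the set of all $h$ for which $o$ is good. Suppose that $h\Lambda\subset N_\epsilon(\Lambda)$ and that $z$ is good for $h$. For $\lambda\in\Lambda\cap B_L(z)$ choose $\lambda'\in\Lambda$ with $d(h\lambda,\lambda')\leq\epsilon$. Then $d(\lambda,\lambda')<r$, so $\lambda'=\lambda$, and $h$ moves $\lambda$ by at most $\epsilon$. Every point of $B_{2R+1}(z)$ lies within distance $R$ of such a point $\lambda$. By $(\ast)$, all points of $B_1(z)$ are good.

If $h\in V$, it follows that every point of $X$ is good. Then $h$ has bounded displacement, and $h=e$ by Remark \ref{Facts}(a).
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACV} L.~Alon, A.~Cohen and C.~Vinzant, \emph{Every real-rooted exponential polynomial is the restriction of a Lee--Yang polynomial}, J. Funct. Anal. 286 (2024).

\bibitem{AKKV} L.~Alon, M.~Kummer, P.~Kurasov and C.~Vinzant, \emph{Higher dimensional Fourier quasicrystals from Lee--Yang varieties}, Invent. Math. 239 (2025).

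\bibitem{BH} M.~Bj\"orklund and T.~Hartnick, \emph{Approximate lattices}, Duke Math. J. 167 (2018).

\bibitem{BHP1} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, I: Auto-correlation of regular model sets}, Proc. Lond. Math. Soc. 116 (2018).

\bibitem{BHP2} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, II: Translation bounded measures on homogeneous spaces}, Math. Z. 300 (2022).

\bibitem{BHP3} M.~Bj\"orklund, T.~Hartnick and F.~Pogorzelski, \emph{Aperiodic order and spherical diffraction, III: The shadow transform and the diffraction formula}, J. Funct. Anal. 281 (2021).

\bibitem{BoHa} A.~Borel and G.~Harder, \emph{Existence of discrete cocompact subgroups of reductive groups over local fields}, J. Reine Angew. Math. 298 (1978).

\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962).

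\bibitem{BrH} M.~Bridson and A.~Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem{Dixmier} J.~Dixmier, \emph{$C^*$-algebras}, North-Holland, 1977.

\bibitem{DRS} W.~Duke, Z.~Rudnick and P.~Sarnak, \emph{Density of integer points on affine homogeneous varieties}, Duke Math. J. 71 (1993).

\bibitem{HLR} G.~Harder, R.~P.~Langlands and M.~Rapoport, \emph{Algebraische Zyklen auf Hilbert-Blumenthal-Fl\"achen}, J. Reine Angew. Math. 366 (1986).

\bibitem{Helgason} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, 1984.

\bibitem{HZ} F.~Hirzebruch and D.~Zagier, \emph{Intersection numbers of curves on Hilbert modular surfaces and modular forms of Nebentypus}, Invent. Math. 36 (1976).

\bibitem{KS} P.~Kurasov and P.~Sarnak, \emph{Stable polynomials and crystalline measures}, J. Math. Phys. 61 (2020).

\bibitem{Lagarias} J.~C.~Lagarias, \emph{Mathematical quasicrystals and the problem of diffraction}, in: Directions in mathematical quasicrystals, CRM Monogr. Ser. 13, Amer. Math. Soc., 2000.

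\bibitem{LT} W.~M.~Lawton and A.~K.~Tsikh, \emph{Fourier quasicrystals on $\R^n$}, J. Geom. Anal. 35 (2025).

\bibitem{LO} N.~Lev and A.~Olevskii, \emph{Quasicrystals and Poisson's summation formula}, Invent. Math. 200 (2015).

\bibitem{Meyer} Y.~Meyer, \emph{Measures with locally finite support and spectrum}, Proc. Natl. Acad. Sci. USA 113 (2016).

\bibitem{OU} A.~Olevskii and A.~Ulanovskii, \emph{Fourier quasicrystals with unit masses}, C. R. Math. Acad. Sci. Paris 358 (2020).

\bibitem{Raghunathan} M.~S.~Raghunathan, \emph{Discrete subgroups of Lie groups}, Springer, 1972.

\bibitem{Selberg} A.~Selberg, \emph{Harmonic analysis and discontinuous groups in weakly symmetric Riemannian spaces with applications to Dirichlet series}, J. Indian Math. Soc. 20 (1956).

\bibitem{Vigneras} M.-F.~Vign\'eras, \emph{Arithm\'etique des alg\`ebres de quaternions}, Lecture Notes in Math. 800, Springer, 1980.

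\end{thebibliography}

\end{document}
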